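\documentclass[10pt]{amsart}

\usepackage{a4wide}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\DeclareFontFamily{T1}{cbgreek}{}
\DeclareFontShape{T1}{cbgreek}{m}{n}{<-6> grmn0500 <6-7> grmn0600 <7-8> grmn0700 <8-9> grmn0800 <9-10> grmn0900 <10-12> grmn1000 <12-17> grmn1200 <17-> grmn1728}{}
\DeclareSymbolFont{quadratics}{T1}{cbgreek}{m}{n}
\DeclareMathSymbol{\QF}{\mathord}{quadratics}{21}

\theoremstyle{plain}
\newtheorem{introthm}{Theorem}
\swapnumbers
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathcal C}
\newcommand{\E}{\mathcal E}
\newcommand{\K}{\mathcal K}
\newcommand{\cH}{\mathcal H}
\newcommand{\D}{\mathrm D}
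\newcommand{\B}{\mathrm B}
\newcommand{\gw}{\mathcal{GW}}
\newcommand{\Cob}{\mathsf{Cob}}
\newcommand{\Surg}{\mathrm{Surg}}
\newcommand{\Pn}{\mathrm{Pn}}
\newcommand{\He}{\mathrm{He}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Unimod}{\mathrm{Unimod}}
\newcommand{\Dperf}{\mathcal D^{\mathrm p}}
\newcommand{\heart}{\mathrm{ht}}
\newcommand{\grp}{\mathrm{grp}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\hC}{\mathrm{hC}_2}
\newcommand{\Dinj}{\Delta_{\mathrm{inj}}}
\newcommand{\cob}{\rightsquigarrow}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator*{\colim}{colim}

\title{A short proof of the weight theorem for Grothendieck-Witt spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\setcounter{tocdepth}{1}

\begin{abstract}
Hebestreit and Steimle showed that the Grothendieck-Witt space of a Poincar\'e category with a suitable weight structure is the group completion of the space of unimodular forms in its heart. We give a short proof of this theorem, and of their more general theorem on highly connective algebraic cobordism categories in its full range.

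Instead of performing parametrised surgery we apply Quillen's Theorem A, which turns each step into a question about surgery data on a single Poincar\'e object.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $R$ be a commutative ring, and let $\lambda$ stand for symmetric, skew-symmetric, quadratic or skew-quadratic. The unimodular forms of type $\lambda$ on finitely generated projective $R$-modules make up a groupoid $\Unimod^\lambda(R)$, and Karoubi's hermitian K-groups are the homotopy groups of its group completion with respect to orthogonal sum. The series \cite{I,II,III} instead attaches a Grothendieck-Witt space $\gw(\C,\QF)$ to every Poincar\'e category, and relates it to K- and L-theory with no hypothesis on the prime $2$. That theory applies to Karoubi's groups because of comparison theorems of Hebestreit and Steimle \cite{HS}. The purpose of this paper is to prove these theorems by a simpler method.

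\subsection{Grothendieck-Witt spaces and weight structures}

Each type $\lambda$ determines a genuine Poincar\'e structure $\QF^{\mathrm g\lambda}$ on the perfect derived category $\Dperf(R)$. In this case the comparison reads as follows.

\begin{introthm}[Hebestreit--Steimle]\label{thm:rings}
The canonical map $\Unimod^\lambda(R)^\grp\to\gw(\Dperf(R),\QF^{\mathrm g\lambda})$ is an equivalence.
\end{introthm}

The relevant feature of projective modules is that they form the heart of a weight structure. Given a weight structure on $\C$, write $\Pn^\heart(\C,\QF)$ for the space of those Poincar\'e objects which lie in the heart $\C^\heart$. The general statement is known as the weight theorem.

\begin{introthm}[Hebestreit--Steimle]\label{thm:weight}
Suppose that the Poincar\'e category $(\C,\QF)$ carries an exhaustive weight structure whose heart is closed under the duality, and that $\QF$ has connective values on the heart. Then the canonical map $\Pn^\heart(\C,\QF)^\grp\to\gw(\C,\QF)$ is an equivalence.
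\end{introthm}

\subsection{Algebraic cobordism categories}

The space $\gw(\C,\QF)$ is the loop space of the realisation of the cobordism category $\Cob=\Cob(\C,\QF)$, whose morphisms are Poincar\'e cobordisms $X\leftarrow W\to Y$. Let $\Cob^m$ be the subcategory of cobordisms for which $W\to X$ is $m$-connective, and let $\Cob^{m,p}\subseteq\Cob^m$ be the full subcategory on the $p$-connective objects. We write $\Lambda_\QF$ for the linear part of $\QF$. The dimension of $(\C,\QF)$ measures how far the duality displaces the heart, see Section \ref{sec:weights}. Theorem \ref{thm:weight} is a consequence of the following result, which we state in the strongest form given in \cite[Theorem 8.1.1]{HS}.

\begin{introthm}[Hebestreit--Steimle]\label{thm:main}
Let $(\C,\QF)$ have dimension at least $d$.
\begin{enumerate}
\item If $2m\leq d+1$, then $|\Cob^m|\to|\Cob|$ is an equivalence.
\item If $2p\leq d+1$, $p+m\leq d+1$, $p\leq m+1$, and $\Lambda_\QF$ has $(p-1)$-connective values on $\C^\heart$, then $|\Cob^{m,p}|\to|\Cob^m|$ is an equivalence.
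\item If the dimension is exactly $2p$ and $\Lambda_\QF$ has $p$-connective values on $\C^\heart$, then $|\Cob^{p,p+1}|$ maps by an equivalence onto the component of $0$ in $|\Cob^{p,p}|\simeq|\Cob|$.
\end{enumerate}
\end{introthm}

The proof in \cite{HS} adapts the parametrised surgery of Galatius and Randal-Williams \cite{GRW}: one does surgery on whole strings of cobordisms, and assembles the traces into homotopies. This calls for forwards and backwards surgery, double categories of cobordisms, a theory of reflections of cubes, and three surgery complexes together with a coskeletality theorem \cite[Sections 4--7]{HS}.

We only ever do surgery on one object. By a result of \cite{II}, in which weights play no role, the slice $\Cob_{X/}$ is the category of surgery data on $X$. Hence the comma categories of the two inclusions
\[\Cob^{k+1,k+1}\subseteq\Cob^{k,k+1}\subseteq\Cob^{k,k}\]
are explicit categories of surgery data, and we show that they are contractible. For the second inclusion we fix one good surgery datum $S$ and connect any other datum $T$ to it by
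\[T\longrightarrow T\oplus S^I\longleftarrow S^I .\]
Making the middle term into a surgery datum involves a choice, but as the finite set $I$ varies these choices form a \v Cech nerve. In the middle dimension the same zig-zag works after adding copies of the dual of $S$. For the first inclusion, the comma categories are retracts of a connected space in whose homotopy groups $x\cdot x=x$.

Apart from the description of $\Cob_{X/}$, we use only the basic formalism of Poincar\'e categories and weight structures, and standard higher category theory. In particular, no additivity, fibration or group completion theorem enters, and neither does the weight theorem in algebraic K-theory.

\subsection{Earlier work}

Two further routes to Theorem \ref{thm:rings} are known. Harpaz proves a weight theorem for L-spaces in the appendix of \cite{HS}. He combines it with its K-theoretic counterpart, the fibre sequence of \cite{II} and Schlichting's additivity theorem \cite{SchI} to obtain Theorem \ref{thm:weight} when $\QF$ is discrete on the heart. Schlichting and Marlowe \cite{SchI,SchII,MS} pass through exact form categories and chain complexes. Their approach covers non-split exact categories, which we do not treat, but it does not cover ring spectra. To our knowledge the original proof has so far been the only one of Theorems \ref{thm:weight} and \ref{thm:main} in full.

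Several ideas below are borrowed. Resolving by tuples of disjoint surgery data goes back to \cite{MW,GRW}, and is the basis of both \cite{HS} and its appendix. The device of undoing all surgeries except the first in the middle dimension is taken from \cite[Section 6.4]{HS}. Factoring an inclusion into a wide and a full one, as well as the pullback argument in Lemma \ref{lem:resolution}, comes from Quillen's proof of the resolution theorem \cite[\S4]{Qui}. Saunier \cite{Sau} used a resolution theorem to prove the weight theorem in K-theory, see also \cite{SW}. The equation $x\cdot x=x$ is used as in Quillen's proof of `$+=\mathrm Q$' \cite{Gra}. Finally, the relative connectivity of Section \ref{sec:relative} is modelled on Kreck's normal smoothings \cite{Kre}.

\subsection{Organisation of the paper}

Section \ref{sec:recollections} states what we need from \cite{I,II}, and Section \ref{sec:weightsection} contains the connectivity estimates. We treat objects in Section \ref{sec:objects} and morphisms in Section \ref{sec:morphisms}. The three theorems are deduced in Section \ref{sec:proofs}.

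\subsection{Notations and conventions}

Category means $\infty$-category, and presheaves take values in spaces. We write $\Hom$ for mapping spaces, $\hom$ for mapping spectra, $[1]$ for suspension, and $V/T$ for the cofibre of a map $T\to V$. A functor is a \emph{weak equivalence} if it induces an equivalence on realisations, and a category is \emph{contractible} if its realisation is. The total category of the right fibration classified by a presheaf realises to the colimit of that presheaf \cite[Corollary 3.3.4.6]{HTT}.

By Theorem A we mean the following: a functor $\mathcal A\to\mathcal B$ is a weak equivalence if all comma categories $\mathcal A\times_{\mathcal B}\mathcal B_{X/}$ are contractible, or if all $\mathcal A\times_{\mathcal B}\mathcal B_{/Y}$ are \cite[Theorem 4.1.3.1 and Proposition 4.1.1.3]{HTT}.

\section{Recollections on Poincar\'e categories}\label{sec:recollections}

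This section collects the results we import. None of them involves a weight structure.

\subsection{Poincar\'e objects and cobordisms}\label{sec:cob}

A Poincar\'e category \cite[Section 1]{I} is a small stable category $\C$ with a reduced $2$-excisive functor $\QF\colon\C^\op\to\mathrm{Sp}$, subject to the following condition. The bilinear part $\B$, which is defined by the natural splitting
\begin{equation}\label{eq:split}
\QF(T\oplus U)\simeq\QF(T)\oplus\QF(U)\oplus\B(T,U),
\end{equation}
has the form $\B(T,U)\simeq\hom(T,\D U)$ for an equivalence $\D\colon\C^\op\to\C$. The functor $\B$ is symmetric, and $\D\D\simeq\id$. The linear part $\Lambda_\QF$ is the exact functor in the natural fibre sequence
\begin{equation}\label{eq:linear}
\B(T,T)_{\hC}\longrightarrow\QF(T)\longrightarrow\Lambda_\QF(T).
\end{equation}

A \emph{form} on $T$ is a point $h\in\Omega^\infty\QF(T)$. The natural map $\QF(T)\to\B(T,T)$ takes it to a map $h^\sharp\colon T\to\D T$, and $(T,h)$ is a \emph{Poincar\'e object} if $h^\sharp$ is an equivalence. For example, the \emph{hyperbolic form} on $T\oplus\D T$ has components $(0,0,\id)$ in \eqref{eq:split}, and its associated map interchanges the two summands. We write $\He(\C,\QF)\to\C$ for the right fibration classified by $\Omega^\infty\QF$, and $\Pn(\C,\QF)$ for the space of Poincar\'e objects. Orthogonal sum makes $\He(\C,\QF)$ symmetric monoidal, and the unit $0$ is initial.

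The objects of the cobordism category $\Cob=\Cob(\C,\QF)$ of \cite[Section 2]{II} are the Poincar\'e objects $X$ for $\QF[1]$, so that $X\simeq(\D X)[1]$. For a span $X\leftarrow W\to Y$ in $\He(\C,\QF[1])$ we call $F=\fib(W\to X)$ the \emph{left fibre} and $T=\fib(W\to Y)$ the \emph{right fibre}. The span is a cobordism, that is a morphism $X\cob Y$, if the induced map $F\to\D T$ is an equivalence. Composition is by pullback. The right fibre of a composite is therefore an extension of the right fibres of the factors, and likewise on the left. An $n$-simplex of the nerve consists of a diagram $\varphi\colon\mathrm{TwAr}[n]\to\C$ encoding $n$ composable spans, and a point of $\Omega^\infty\lim\QF[1]\circ\varphi^\op$ which satisfies these non-degeneracy conditions.

Exchanging the legs of a span gives an equivalence $\Cob^\op\simeq\Cob$, called \emph{reflection}. The category $\Cob$ is symmetric monoidal under orthogonal sum, and $\Hom_{\Cob}(0,0)\simeq\Pn(\C,\QF)$ as $\mathbb E_\infty$-monoids. One has $\gw(\C,\QF)\simeq\Omega|\Cob|$, and the canonical map from $\Pn(\C,\QF)$ regards an endomorphism of $0$ as a loop \cite[Section 4.1]{II}.

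\subsection{Algebraic surgery}

For an object $X=(X,q)$ of $\Cob$ consider the presheaf on $\C$ given by
\[\Phi_X(T)=\fib\bigl(\Hom(T,X)\xrightarrow{\ f\mapsto f^*q\ }\Omega^\infty\QF[1](T)\bigr),\]
and let $\Surg(X)\to\C$ be the right fibration it classifies. The objects of $\Surg(X)$ are the \emph{surgery data} on $X$: maps $f\colon T\to X$ with a nullhomotopy of $f^*q$. We usually denote a datum by its underlying object $T$. A datum provides a nullhomotopy of the composite $T\to X\simeq(\D X)[1]\to(\D T)[1]$, and hence a map
\[j_T\colon T\longrightarrow W_T=\fib\bigl(X\to(\D T)[1]\bigr).\]
Its cofibre $X_T$ is the \emph{result of surgery}. The construction is Ranicki's \cite{Ran}, and we use it in the following form.

\begin{theorem}[{\cite[Sections 2.3 and 2.4]{II}}]\label{thm:surgery}
The span $X\leftarrow W_T\to X_T$ refines to a cobordism, the trace of $T$, and this defines an equivalence $\Surg(X)\simeq\Cob_{X/}$. The inverse takes a cobordism $X\leftarrow W\to Y$ to its right fibre $T\to W\to X$, with the nullhomotopy of the form induced by that of $T\to W\to Y$.
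\end{theorem}

The trace of $T$ has right fibre $T$ and left fibre $\D T$. A morphism $T\to V$ of surgery data corresponds to a factorisation $X\cob X_T\cob X_V$, whose second factor has right fibre $V/T$. In particular, $X_V$ is the result of a surgery on $X_T$ with underlying object $V/T$.

\section{Weight structures on Poincar\'e categories}\label{sec:weightsection}

We fix our notation for weights, and then introduce a relative version of the categories $\Cob^{m,p}$.

\subsection{Weights and dimension}\label{sec:weights}

A \emph{weight structure} \cite{Bon} on $\C$ consists of two retract-closed classes of objects, for which we write $X\geq0$ and $X\leq0$. More generally $X\geq k$ means $X[-k]\geq0$, and similarly for $X\leq k$. The axioms are that $\hom(X,Y)$ is $(l-k)$-connective for $X\leq k$ and $Y\geq l$, and that for each $k$ every $X$ admits a map $P\to X$ with $P\leq k$ and $X/P\geq k+1$. It follows that both conditions are closed under extensions, that $X\geq k+1$ implies $X\geq k$, and that $X\leq k$ implies $X\leq k+1$ \cite[Section 1.3]{Bon}.

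An object $X\geq k$ is called \emph{$k$-connective}, and a map is $k$-connective if its fibre is. An object is \emph{pure of weight $k$} if it is both $\geq k$ and $\leq k$, and the heart $\C^\heart$ consists of the pure objects of weight $0$. Closure under extensions gives:
\begin{equation}\label{eq:cover}
\text{if $X\geq k$, there is a map $P\to X$ with $P$ pure of weight $k$ and $X/P\geq k+1$.}
\end{equation}
All our weight structures are \emph{exhaustive}, meaning that every object is bounded on both sides. By \eqref{eq:cover}, an object with $k\leq X\leq l$ is a finite iterated extension of pure objects of weights between $k$ and $l$.

A Poincar\'e category with an exhaustive weight structure has \emph{dimension at least $d$} if $X\leq k$ implies $\D X\geq d-k$. It has \emph{dimension exactly $d$} if in addition $X\geq k$ implies $\D X\leq d-k$. Both conditions can be tested on the heart. From now on $(\C,\QF)$ has dimension at least $d$.

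\subsection{Relative connectivity}\label{sec:relative}

We shall improve objects before morphisms. The linear part of $\QF$ obstructs surgery on objects, but part (1) of Theorem \ref{thm:main} makes no assumption on it. We therefore measure connectivity relative to an object $Z\in\C$ and a natural transformation
\[\theta\colon\QF\longrightarrow\hom(-,Z),\]
which we fix until the end of Section \ref{sec:morphisms}. A reader who only wants Theorems \ref{thm:rings} and \ref{thm:weight} may take $Z=0$ and ignore the decoration $\theta$.

\begin{definition}
For $(X,q)\in\He(\C,\QF[1])$ let $X^\theta$ be the fibre of $\theta(q)\colon X\to Z[1]$. Let $\Cob^{m,p}_\theta\subseteq\Cob^m$ be the full subcategory of those $X$ with $X^\theta\geq p$. Put $\QF^\theta=\fib(\theta)$, and call $\theta$ \emph{$l$-connective} if the linear part of $\QF^\theta$ has $l$-connective values on $\C^\heart$.
\end{definition}

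The target of $\theta$ is exact, so $\QF^\theta$ has the same bilinear part $\B$ as $\QF$.

\begin{lemma}\label{lem:estimate}
If $\theta$ is $l$-connective and $P\leq k$, then $\QF^\theta(P)$ is $\min(d-2k,l-k)$-connective.
\end{lemma}

\begin{proof}
As $\D P\geq d-k$, the spectrum $\B(P,P)=\hom(P,\D P)$ is $(d-2k)$-connective, and so are its homotopy orbits. The linear part of $\QF^\theta$ is $(l-k)$-connective on pure objects of weight at most $k$, and hence on $P$. Now apply \eqref{eq:linear} to $\QF^\theta$.
\end{proof}

\begin{lemma}\label{lem:relative}
Let $X$ be an object of $\Cob$.
\begin{enumerate}
\item There is a map of presheaves $\Phi_X\to\Hom(-,X^\theta)$ with fibre $\Omega^\infty\QF^\theta$ over zero. It is surjective on components at every $T$ for which $\QF^\theta(T)$ is connective.
\item For every surgery datum $T$ on $X$ there is a fibre sequence
\[\D T\longrightarrow(X_T)^\theta\longrightarrow X^\theta/T,\]
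where $T\to X^\theta$ is the map provided by (1).
\end{enumerate}
\end{lemma}

\begin{proof}
The composite $\Hom(T,X)\to\Omega^\infty\QF[1](T)\to\Hom(T,Z[1])$ is induced by $\theta(q)$. The fibres of the first map, the composite and the second map form a natural fibre sequence
\[\Phi_X(T)\longrightarrow\Hom(T,X^\theta)\longrightarrow\Omega^\infty\QF^\theta[1](T).\]
This proves (1).

The functor $(-)^\theta$ does not change the fibre of a morphism. So the trace gives a span $X^\theta\leftarrow(W_T)^\theta\to(X_T)^\theta$ with left fibre $\D T$ and right fibre $T$. The composite $T\to(W_T)^\theta\to X^\theta$ is the lift of $T\to X$ obtained by composing the nullhomotopy of $T\to X_T$ with $X_T\to Z[1]$. By Theorem \ref{thm:surgery} the nullhomotopy in the surgery datum also comes from that of $T\to X_T$, so this lift is the one from (1). Dividing the last two terms of the fibre sequence $\D T\to(W_T)^\theta\to X^\theta$ by $T$ gives (2).
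\end{proof}

\section{Surgery on objects}\label{sec:objects}

In this section we raise the connectivity of objects by one. We first give a criterion for a category of surgery data to be contractible, and then apply it below and in the middle dimension.

\subsection{Disjoint surgery data}

Fix an object $X$ of $\Cob$, a subcategory $\K\subseteq\Surg(X)$, and a surgery datum $S$ on $X$. Let $\Dinj$ be the category of non-empty finite totally ordered sets and monotone injections. We make $S^I=\bigoplus_IS$ into a surgery datum by restricting along the fold map $S^I\to S$. This gives a functor $\Dinj\to\Surg(X)$.

Let $\widetilde\K$ be the category of triples $(T,I,V)$ consisting of $T\in\K$, $I\in\Dinj$ and a diagram
\begin{equation}\label{eq:cospan}
T\longrightarrow V\longleftarrow S^I
\end{equation}
in $\Surg(X)$ which exhibits the underlying object of $V$ as $T\oplus S^I$. Write $\pi\colon\widetilde\K\to\K$ for the projection.

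\begin{proposition}\label{prop:criterion}
If $\B(T,S)$ is connective for all $T\in\K$, then $\pi$ is a weak equivalence. If moreover a zig-zag of natural transformations joins $\pi$ to a composite $\widetilde\K\to\Dinj\to\K$, then $\K$ is contractible.
\end{proposition}

\begin{proof}
As $\Surg(X)\to\C$ is a right fibration, a lift of the cospan $T\to T\oplus S^I\leftarrow S^I$ is the same as a lift of its middle term. So $\widetilde\K\to\K\times\Dinj$ is a right fibration, and its fibre $E(T,I)$ is the fibre of
\[\Phi_X(T\oplus S^I)\longrightarrow\Phi_X(T)\times\Phi_X(S^I)\]
over the two given data. These data determine the map $T\oplus S^I\to X$. By \eqref{eq:split}, the space $E(T,I)$ thus consists of the nullhomotopies of the component of the pulled back form in
\[\Omega^\infty\bigl(\B(T,S^I)[1]\bigr)\simeq\prod_I\Omega^\infty\bigl(\B(T,S)[1]\bigr).\]
It follows that restriction to the elements of $I$ gives an equivalence $E(T,I)\simeq E(T,*)^I$. Moreover $E(T,*)$ is non-empty, since $\B(T,S)$ is connective. So the semi-simplicial space $E(T,-)$ underlies the \v Cech nerve of a non-empty space. Its colimit is contractible, because $\Dinj^\op\to\Delta^\op$ is cofinal \cite[Lemma 6.5.3.7]{HTT}. Therefore
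\[|\widetilde\K|\simeq\colim_{T\in\K^\op}\ \colim_{I\in\Dinj^\op}E(T,I)\simeq|\K|.\]
Under the second hypothesis this equivalence factors up to homotopy through $|\Dinj|\simeq*$.
\end{proof}

\subsection{Surgery below the middle dimension}

Here the zig-zag \eqref{eq:cospan} can be used as it stands.

\begin{theorem}\label{thm:below}
Suppose that $2p<d$, $p+m\leq d$, $p\leq m$, and that $\theta$ is $p$-connective. Then the inclusion $\Cob^{m,p+1}_\theta\subseteq\Cob^{m,p}_\theta$ is a weak equivalence.
\end{theorem}

\begin{proof}
Fix $X$ with $X^\theta\geq p$. Theorem \ref{thm:surgery} identifies the comma category under $X$ with the following subcategory $\K\subseteq\Surg(X)$. Its objects are the data $T$ with $\D T\geq m$ and $(X_T)^\theta\geq p+1$, and its morphisms are the maps $T\to T'$ with $\D(T'/T)\geq m$. By Theorem A it suffices to show that $\K$ is contractible.

Use \eqref{eq:cover} to choose $S\to X^\theta$ with $S$ pure of weight $p$ and $X^\theta/S\geq p+1$. The spectrum $\QF^\theta(S)$ is connective by Lemma \ref{lem:estimate}, so this map comes from a surgery datum by Lemma \ref{lem:relative}(1). We have
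\[\D S\geq d-p\geq\max(m,p+1),\]
and Lemma \ref{lem:relative}(2) shows that $S\in\K$.

Next let $T\in\K$, and let $T\to V$ be a map of surgery data whose cofibre $P$ is a finite sum of copies of $S$. Then $\D V\geq m$. As $X_V$ results from $X_T$ by surgery on $P$, there is a fibre sequence $\D P\to(X_V)^\theta\to(X_T)^\theta/P$, whose outer terms are $(p+1)$-connective. Hence $V\in\K$.

Applying this to $T\to V$ and to a summand inclusion $S\to S^I$, we see that all three objects in \eqref{eq:cospan} lie in $\K$. The two maps in \eqref{eq:cospan} have cofibres $S^I$ and $T$. A morphism $(T,I,V)\to(T',I',V')$ induces maps $V\to V'$ and $S^I\to S^{I'}$ with cofibres $(T'/T)\oplus S^{I'\setminus I}$ and $S^{I'\setminus I}$. All these cofibres have $m$-connective duals, so \eqref{eq:cospan} is a zig-zag of functors $\widetilde\K\to\K$. Finally $\B(T,S)\simeq\hom(S,\D T)$ is connective for $T\in\K$, because $p\leq m$. So Proposition \ref{prop:criterion} applies.
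\end{proof}

\subsection{Surgery in the middle dimension}\label{sec:middle}

In this subsection $Z=0$, the dimension is exactly $0$, and $\Lambda_\QF$ has connective values on the heart. A cobordism then lies in $\Cob^0$ if and only if its right fibre is $\leq0$. An object $X\geq1$ of $\Cob$ satisfies $X\simeq(\D X)[1]\leq0$ and so vanishes. Thus $\Cob^{0,1}$ is the full subcategory of $\Cob^0$ on the object $0$. We call a surgery datum $T$ a \emph{Lagrangian} if $X_T\simeq0$.

\begin{lemma}\label{lem:lagrangian}
Every object $X$ in the component of $0$ in $|\Cob|$ has a Lagrangian $S\leq0$.
\end{lemma}

\begin{proof}
We need a morphism $X\cob0$ in $\Cob^0$. Since cobordisms can be reflected and composed, there is one in $\Cob$, so $X$ has some Lagrangian $L$. Choose $L'\to L$ with $L'\leq0$ and $L/L'\geq1$, and restrict the surgery datum to $L'$. We obtain a factorisation $X\cob Y\cob0$ with $Y=X_{L'}$. The first factor lies in $\Cob^0$, and the second has left fibre $F=\D(L/L')\leq-1$.

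The reflection $0\cob Y$ of the second factor is the trace of a surgery datum on $0$ with underlying object $F$. The space $\Phi_0(F)\simeq\Omega^\infty\QF(F)$ of such data is connected by Lemma \ref{lem:estimate}. Hence $F\to0$ lifts to a morphism from our datum to the zero datum in $\Surg(0)$. This morphism is a cobordism $Y\cob0$ with right fibre $F[1]\leq0$, and we compose it with $X\cob Y$.
\end{proof}

A sum of Lagrangians need not be a Lagrangian, so we must undo the surplus surgeries. A form $h\in\Omega^\infty\QF(V)$ is a loop in $\Omega^\infty\QF[1](V)$. We can therefore \emph{add} it to a surgery datum with underlying object $V$, by concatenating it with the given nullhomotopy. This is the action of the loops of the base on a fibre, so it is a map of presheaves $\Phi_X\times\Omega^\infty\QF\to\Phi_X$. Adding $h$ does not change $V\to X$ or $W_V$. It changes the nullhomotopy of $V\to(\D V)[1]$ by the loop $h^\sharp$. So it replaces $j_V$ by $j_V\pm\partial h^\sharp$, where $\partial\colon\D V\to W_V$ is the inclusion of the left fibre. The sign will not matter.

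\begin{lemma}\label{lem:undo}
Let $V$ be a surgery datum on $X$ with underlying object $T\oplus N$, and give $T$ the restricted datum. Define a datum $V^+$ on $T\oplus N\oplus\D N$ by restricting $V$ along the projection to $T\oplus N$, and adding the pullback of the hyperbolic form along the projection to $N\oplus\D N$. If $T$ is a Lagrangian, then so is $V^+$.
\end{lemma}

\begin{proof}
The summand $\D N$ maps trivially to $X$, so $W_{V^+}\simeq W_V\oplus N$, and the inclusion of the left fibre is $\partial\oplus\id_N$. By the preceding discussion
\[j_{V^+}=\begin{pmatrix}j_V|_T&j_V|_N&\pm\partial|_{\D N}\\0&\pm\id&0\end{pmatrix}\colon\ T\oplus N\oplus\D N\longrightarrow W_V\oplus N.\]
Cancelling the invertible entry shows that $X_{V^+}$ is the cofibre of $(j_V|_T,\pm\partial|_{\D N})\colon T\oplus\D N\to W_V$. The cofibre of $\partial|_{\D N}$ is $W_T$, and the composite $T\to W_V\to W_T$ is $j_T$. Hence $X_{V^+}\simeq X_T\simeq0$ in $\C$.
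\end{proof}

\begin{theorem}\label{thm:middle}
Under the assumptions of this subsection, $|\Cob^{0,1}|\to|\Cob^{0,0}|$ is an equivalence onto the component of $0$.
\end{theorem}

\begin{proof}
Fix $X$ in that component. The comma category $\K$ under $X$ consists of the Lagrangians $T\leq0$ and the maps of surgery data with cofibre $\leq0$. Again it suffices to show that $\K$ is contractible. By Lemma \ref{lem:lagrangian} we may choose $S\in\K$. The object $S\simeq W_S$ is an extension of $X\geq0$ by $\D S\geq0$, so $S$ and $\D S$ lie in the heart. Moreover $\B(T,S)=\hom(T,\D S)$ is connective for all $T\in\K$. It remains to construct the zig-zag required by Proposition \ref{prop:criterion}.

The orthogonal sum of $I$ copies of the hyperbolic form on $S\oplus\D S$ is the hyperbolic form on $S^I\oplus(\D S)^I$. As the unit of $\He(\C,\QF)$ is initial, these forms define a functor $\Dinj\to\He(\C,\QF)$. For $(T,I,V)\in\widetilde\K$ apply Lemma \ref{lem:undo} with $N=S^I$ to obtain a Lagrangian
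\[V^+=T\oplus S^I\oplus(\D S)^I.\]
The projections of this object to $V$ and to $S^I\oplus(\D S)^I$ are natural in $(T,I,V)$, so $V^+$ is a functor $\widetilde\K\to\Surg(X)$. The second projection vanishes on the summand $T$. Restricting the datum $V^+$ to this summand therefore gives back the functor $\pi$.

Now put $I^\circ=I\setminus\{\min I\}$. A monotone injection $I\to J$ takes $I^\circ$ into $J^\circ$, so the inclusion of the summand
\[L_I=S^I\oplus(\D S)^{I^\circ}\]
into $V^+$ is natural as well. The restricted datum on $L_I$ is the sum of the datum pulled back from $S^I$ and the form pulled back from $S^I\oplus(\D S)^I$. It is therefore a functor of $I$ alone. It is also the datum that Lemma \ref{lem:undo} produces from the decomposition $S^I=S\oplus S^{I^\circ}$. Since $S$ is a Lagrangian, so is $L_I$. We have obtained natural maps of Lagrangians
\[T\longrightarrow V^+\longleftarrow L_I.\]
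The three objects and the cofibres of the two maps are sums of copies of $T$, $S$ and $\D S$. The cofibres of the maps induced by a morphism $(T,I,V)\to(T',I',V')$ are sums of copies of $T'/T$, $S$ and $\D S$. All of these are $\leq0$, so the zig-zag lies in $\K$.
\end{proof}

\begin{remark}
The datum on $S\oplus\D S$ which appears here is the explicit form of the double of $S$ mentioned at the end of \cite[Section 4.3]{HS}. The data $L_I$ correspond to the slanted cubes of \cite[Section 6.4]{HS}. Because $X$ and $S$ are fixed, we can write them down directly, and we need neither reflections of cubes nor split surgery data.
\end{remark}

\section{Surgery on morphisms}\label{sec:morphisms}

We now raise the connectivity of morphisms by one. Throughout this section $m$ is an integer with $2m<d$.

\subsection{Colimits over connective maps}

Let $\E\subseteq\C$ be the subcategory of $m$-connective objects and $m$-connective maps. Let $\E_j\subseteq\E$ be the full subcategory of those $F$ with $\D F\geq j$. For a presheaf $\Phi$ on $\C$ let $\E(\Phi)$ and $\E_j(\Phi)$ be the right fibrations over these categories classified by $\Phi$. Their objects are pairs $(F,x)$ with $x\in\Phi(F)$. We put
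\[\langle\Phi\rangle=|\E(\Phi)|\simeq\colim_{F\in\E^\op}\Phi(F).\]

\begin{lemma}\label{lem:resolution}
Let $j\leq m$, and let $\K$ be a full subcategory with $\E_{j+1}(\Phi)\subseteq\K\subseteq\E_j(\Phi)$. Then $\E_{j+1}(\Phi)\subseteq\K$ is a weak equivalence. In particular, $|\E_{m+1}(\Phi)|\to\langle\Phi\rangle$ is an equivalence.
\end{lemma}

\begin{proof}
The comma category over $(F,x)\in\K$ is $\E_{j+1}\times_\E\E_{/F}$. Choose $P\to\D F$ with $P$ pure of weight $j$ and $(\D F)/P\geq j+1$, and dualise it to a map $F\to\D P$. For a map $G\to F$ put
\[G'=\fib(G\to F\to\D P).\]
Suppose that $G\to F$ lies in the comma category or is the identity of $F$. Since $\D P\geq d-j\geq m+1$, the map $G'\to G$ is $m$-connective, and so is its source. The dual $\D G'\simeq(\D G)/P$ is $(j+1)$-connective: in the first case because $\D G$ and $P[1]$ are, and in the second by the choice of $P$. Finally, $(-)'$ does not change the fibre of a morphism. So
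\[G\longleftarrow G'\longrightarrow F'\]
is a zig-zag of natural transformations from the identity of the comma category to a constant functor, and Theorem A applies. The last claim follows because $\E$ is the union of the $\E_j$.
\end{proof}

\begin{lemma}\label{lem:linear}
Let $A\geq m+1$, and let $a\colon\Phi\to\Hom(-,A)$ be a map of presheaves with fibre $\Phi'$ over zero. Then $\langle\Phi'\rangle\to\langle\Phi\rangle$ admits a section. In particular, the projection $\langle\Psi\times\Hom(-,A)\rangle\to\langle\Psi\rangle$ is an equivalence for every presheaf $\Psi$.
\end{lemma}

\begin{proof}
For $(F,x)\in\E(\Phi)$ let $F'$ be the fibre of $a(x)\colon F\to A$. The restriction of $x$ and the canonical nullhomotopy of $F'\to A$ form a point $x'\in\Phi'(F')$, functorially in $(F,x)$. The map $F'\to F$ has fibre $A[-1]\geq m$, so it and its source are $m$-connective. Passing from $F$ to $F'$ again does not change the fibre of a morphism. We thus have a functor $\E(\Phi)\to\E(\Phi')$, and the maps $F'\to F$ form a natural transformation from the composite $\E(\Phi)\to\E(\Phi')\to\E(\Phi)$ to the identity.

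For the last claim, the map $\langle\Psi\rangle\to\langle\Psi\times\Hom(-,A)\rangle$ has a section by the first part, and it has the projection as a retraction. So both maps are equivalences.
\end{proof}

The next proof uses this lemma to discard the cross term in \eqref{eq:split}.

\begin{proposition}\label{prop:quadratic}
If $\theta$ is $(m+1)$-connective, then $\langle\Omega^\infty\QF^\theta\rangle$ is contractible.
\end{proposition}

\begin{proof}
Put $\Psi=\Omega^\infty\QF^\theta$ and $\cH=\E_{m+1}(\Psi)$. By Lemma \ref{lem:resolution} we have to show that $\cH$ is contractible.

Given $(F,h)\in\cH$, choose an $m$-connective map $P\to F$ with $P$ pure of weight $m$. Then $\D P\geq d-m\geq m+1$, and $\Psi(P)$ is connected by Lemma \ref{lem:estimate}. So there is a zig-zag
\[(F,h)\longleftarrow(P,h|_P)\simeq(P,0)\longrightarrow(0,0)\]
in $\cH$, and $|\cH|$ is connected.

Let $\cH_2\to\E_{m+1}\times\E_{m+1}$ be the right fibration classified by
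\[(F,G)\longmapsto\Psi(F\oplus G)\simeq\Psi(F)\times\Psi(G)\times\Hom(F,\D G).\]
Restriction to the two summands defines a functor $r\colon\cH_2\to\cH\times\cH$. For fixed $G$ we have $\D G\geq m+1$. By Lemmas \ref{lem:resolution} and \ref{lem:linear}, the projection to $\Psi(F)\times\Psi(G)$ therefore becomes an equivalence on taking the colimit over $F\in\E_{m+1}^\op$. Taking the colimit over $G$ as well, we see that $r$ is a weak equivalence.

Consider the functors $s\colon\cH_2\to\cH$ and $u_1,u_2,\delta\colon\cH\to\cH_2$ given by
\begin{align*}
s(F,G,h)&=(F\oplus G,h),&u_1(F,h)&=(F,0,h),\\
\delta(F,h)&=(F,F,\nabla^*h),&u_2(F,h)&=(0,F,h),
\end{align*}
where $\nabla\colon F\oplus F\to F$ is the fold map. We have $ru_1\simeq(\id,0)$, $ru_2\simeq(0,\id)$, $r\delta\simeq(\id,\id)$ and $su_1\simeq\id\simeq su_2$. The fold map has fibre $F\geq m$, so it defines a natural transformation $s\delta\Rightarrow\id$ of endofunctors of $\cH$. All these functors and transformations respect the zero objects, which we take as base points.

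Now let $x\in\pi_n|\cH|$ with $n\geq1$. As $r_*$ is injective, $\delta_*x=(u_1)_*x\cdot(u_2)_*x$. Applying $s_*$ gives $x=x\cdot x$, so $x$ is trivial.
\end{proof}

\subsection{The comma categories}

\begin{theorem}\label{thm:morphisms}
Suppose that $2m<d$ and that $\theta$ is $(m+1)$-connective. Then the inclusion $\Cob^{m+1,m+1}_\theta\subseteq\Cob^{m,m+1}_\theta$ is a weak equivalence.
\end{theorem}

\begin{proof}
Fix $Y$ with $Y^\theta\geq m+1$. We show that the comma category over $Y$ is contractible. Reflection and Theorem \ref{thm:surgery} give an equivalence $(\Cob_{/Y})^\op\simeq\Surg(Y)$. Under it a datum $F$ corresponds to a cobordism $Y_F\cob Y$ with left fibre $F$, and a map $F\to G$ corresponds to a cobordism $Y_G\cob Y_F$ with left fibre $G/F$. The condition $G/F\geq m+1$ says that $F\to G$ is $m$-connective. So the opposite of the comma category is the full subcategory $\K\subseteq\E(\Phi_Y)$ of those $F$ with $(Y_F)^\theta\geq m+1$.

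For $F\geq m$ the last term of the fibre sequence
\[\D F\longrightarrow(Y_F)^\theta\longrightarrow Y^\theta/F\]
is $(m+1)$-connective. Hence $\E_{m+1}(\Phi_Y)\subseteq\K\subseteq\E_m(\Phi_Y)$, and Lemma \ref{lem:resolution} gives $|\K|\simeq\langle\Phi_Y\rangle$. Apply Lemma \ref{lem:linear} to the map $\Phi_Y\to\Hom(-,Y^\theta)$ of Lemma \ref{lem:relative}(1). It shows that $\langle\Phi_Y\rangle$ is a retract of $\langle\Omega^\infty\QF^\theta\rangle$, which is contractible by Proposition \ref{prop:quadratic}.
\end{proof}

\begin{remark}
In \cite{GRW,HS} morphisms are improved before objects. For the argument above the opposite order is essential. If $\C=\Dperf(R)$ and $Y$ is arbitrary, the image of $\mathrm H_m(F)\to\mathrm H_m(Y)$ is constant on each component of $\E(\Phi_Y)$. So the comma categories of $\Cob^{m+1}\subseteq\Cob^m$ are in general disconnected.
\end{remark}

\section{Applications to Grothendieck-Witt spaces}\label{sec:proofs}

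We combine the three surgery steps and deduce the theorems of the introduction. We use that the realisation of an increasing union of subcategories is the colimit of their realisations.

\begin{proof}[Proof of Theorem \ref{thm:main}]
We begin with (2). Suppose that $m$ and $p$ satisfy its three inequalities and that $\theta$ is $(p-1)$-connective. Theorem \ref{thm:below} applies to $\Cob^{m,k+1}_\theta\subseteq\Cob^{m,k}_\theta$ for every $k<p$. The union of these categories is $\Cob^m$, since the weight structure is exhaustive. Therefore
\begin{equation}\label{eq:objects}
|\Cob^{m,p}_\theta|\xrightarrow{\ \simeq\ }|\Cob^m|.
\end{equation}
For $Z=0$ this is (2).

For (1), let $2m\leq d+1$, and assume first that there is an $m$-connective $\theta$. Every $k<m$ satisfies $2k<d$, so both inclusions
\[\Cob^{k+1,k+1}_\theta\subseteq\Cob^{k,k+1}_\theta\subseteq\Cob^{k,k}_\theta\]
are weak equivalences, by Theorems \ref{thm:morphisms} and \ref{thm:below}. Passing to the union shows that $\Cob^{m,m}_\theta\subseteq\Cob$ is a weak equivalence. So is $\Cob^{m,m}_\theta\subseteq\Cob^m$, by \eqref{eq:objects} with $p=m$. This proves (1) in this case.

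In general, exact functors $\C^\op\to\mathrm{Sp}$ are the same as ind-objects of $\C$, by \cite[Corollary 1.4.2.23]{HA} and \cite[Corollary 5.3.5.4]{HTT}. So $\Lambda_\QF$ is a filtered colimit of functors $\hom(-,Z_i)$ with $Z_i\in\C$, and $\QF$ is the filtered colimit of the functors
\[\QF_i=\QF\times_{\Lambda_\QF}\hom(-,Z_i).\]
The map $\QF_i\to\QF$ has exact fibre, so it is an equivalence on bilinear parts. Hence $(\C,\QF_i)$ is a Poincar\'e category with the same duality, and it has dimension at least $d$. The projection $\theta_i\colon\QF_i\to\hom(-,Z_i)$ has fibre $T\mapsto\B(T,T)_{\hC}$, whose linear part vanishes. Thus $\theta_i$ is $m$-connective, and (1) holds for each $\QF_i$.

Now recall the description of the nerve in Section \ref{sec:cob}. For a fixed diagram $\varphi$, the space $\Omega^\infty\lim\QF[1]\circ\varphi^\op$ commutes with filtered colimits in $\QF$, since the limit is finite. A point of this space for $\QF_i$ is non-degenerate if and only if its image for $\QF$ is, and the connectivity conditions concern only $\varphi$. So the nerves of $\Cob^m(\C,\QF)$ and $\Cob(\C,\QF)$ are degreewise the colimits of those for the $\QF_i$. Realisation preserves colimits, and (1) follows.

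For (3), the first two parts show that $|\Cob^{p,p}|\to|\Cob|$ is an equivalence. Renumber the weights by subtracting $p$. The dimension is then exactly $0$, the functor $\Lambda_\QF$ has connective values on the new heart $\C^\heart[p]$, and $\Cob^{p,p+1}\subseteq\Cob^{p,p}$ becomes $\Cob^{0,1}\subseteq\Cob^{0,0}$. Theorem \ref{thm:middle} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:weight}]
The duality preserves the heart, so the dimension is exactly $0$. For $P\in\C^\heart$ the spectra $\B(P,P)$ and $\QF(P)$ are connective, and by \eqref{eq:linear} so is $\Lambda_\QF(P)$. Theorem \ref{thm:main}(3) therefore gives $\Omega|\Cob^{0,1}|\simeq\gw(\C,\QF)$. (Here the transformation $\theta$ with $Z=0$ is already $0$-connective, so the approximation by the $\QF_i$ is not needed.)

We saw in Section \ref{sec:middle} that $0$ is the only object of $\Cob^{0,1}$. Its endomorphisms are the Poincar\'e objects $W$ of $(\C,\QF)$ with $W\geq0$. As $W\simeq\D W$, these are exactly the Poincar\'e objects in the heart. Since $0$ is the monoidal unit, their composition agrees with orthogonal sum. So $|\Cob^{0,1}|$ is the classifying space of the monoid $\Pn^\heart(\C,\QF)$, and the canonical map $\Pn^\heart(\C,\QF)\to\Omega|\Cob^{0,1}|$ is a group completion.
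\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rings}]
The finitely generated projective modules form the heart of an exhaustive weight structure on $\Dperf(R)$, and the duality $\mathbb R\Hom_R(-,R)$ preserves them. On such a module $\QF^{\mathrm g\lambda}$ is by construction the Eilenberg--Mac Lane spectrum of the group of forms of type $\lambda$ \cite[Section 4.2]{I}. Hence $\Pn^\heart(\Dperf(R),\QF^{\mathrm g\lambda})\simeq\Unimod^\lambda(R)$, and Theorem \ref{thm:weight} applies.
\end{proof}

The last proof works unchanged for any ring and any form parameter on an invertible, finitely generated projective module with involution, which is the generality of \cite[Section 8.1]{HS}.

\begin{thebibliography}{CDH\textsuperscript{+}III}

\bibitem[Bon10]{Bon}
M.~V. Bondarko, \emph{Weight structures vs.\ $t$-structures; weight filtrations, spectral sequences, and complexes (for motives and in general)}, J. K-Theory \textbf{6} (2010), 387--504.

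\bibitem[CDH\textsuperscript{+}I]{I}
B.~Calm\`es, E.~Dotto, Y.~Harpaz, F.~Hebestreit, M.~Land, K.~Moi, D.~Nardin, T.~Nikolaus and W.~Steimle, \emph{Hermitian K-theory for stable $\infty$-categories I: Foundations}, Selecta Math. \textbf{29} (2023), article 10.

\bibitem[CDH\textsuperscript{+}II]{II}
\bysame, \emph{Hermitian K-theory for stable $\infty$-categories II: Cobordism categories and additivity}, Acta Math. \textbf{235} (2025), 149--400.

\bibitem[CDH\textsuperscript{+}III]{III}
\bysame, \emph{Hermitian K-theory for stable $\infty$-categories III: Grothendieck-Witt groups of rings}, Ann. of Math. \textbf{204} (2026), 119--220.

\bibitem[GRW14]{GRW}
S.~Galatius and O.~Randal-Williams, \emph{Stable moduli spaces of high-dimensional manifolds}, Acta Math. \textbf{212} (2014), 257--377.

\bibitem[Gra76]{Gra}
D.~Grayson, \emph{Higher algebraic K-theory II (after Daniel Quillen)}, Lecture Notes in Math. \textbf{551}, Springer, 1976, 217--240.

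\bibitem[HS21]{HS}
F.~Hebestreit and W.~Steimle, \emph{Stable moduli spaces of hermitian forms}, with an appendix by Y.~Harpaz, arXiv:2103.13911. Numbering refers to the revised version.

\bibitem[Kre99]{Kre}
M.~Kreck, \emph{Surgery and duality}, Ann. of Math. \textbf{149} (1999), 707--754.

\bibitem[Lur09]{HTT}
J.~Lurie, \emph{Higher topos theory}, Annals of Mathematics Studies \textbf{170}, Princeton University Press, 2009.

\bibitem[Lur17]{HA}
\bysame, \emph{Higher algebra}, 2017, available from the author's webpage.

\bibitem[MW07]{MW}
I.~Madsen and M.~Weiss, \emph{The stable moduli space of Riemann surfaces: Mumford's conjecture}, Ann. of Math. \textbf{165} (2007), 843--941.

\bibitem[MS24]{MS}
D.~Marlowe and M.~Schlichting, \emph{Higher K-theory of forms III: from chain complexes to derived categories}, arXiv:2411.09401.

\bibitem[Qui73]{Qui}
D.~Quillen, \emph{Higher algebraic K-theory I}, Lecture Notes in Math. \textbf{341}, Springer, 1973, 85--147.

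\bibitem[Ran80]{Ran}
A.~Ranicki, \emph{The algebraic theory of surgery I. Foundations}, Proc. London Math. Soc. \textbf{40} (1980), 87--192.

\bibitem[Sau23]{Sau}
V.~Saunier, \emph{A theorem of the heart for the K-theory of endomorphisms}, preprint, 2023.

\bibitem[SW25]{SW}
V.~Saunier and C.~Winges, \emph{On exact categories and their stable envelopes}, arXiv:2502.03408.

\bibitem[Sch21]{SchI}
M.~Schlichting, \emph{Higher K-theory of forms I. From rings to exact categories}, J. Inst. Math. Jussieu \textbf{20} (2021), 1205--1273.

\bibitem[Sch24]{SchII}
\bysame, \emph{Higher K-theory of forms II. From exact categories to chain complexes}, arXiv:2411.08746.

\end{thebibliography}

\end{document}
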